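\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\p{\partial}
\def\so{{\mathcal S}_1}
\def\tC{\tilde C}
\def\ty{\tilde y}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{An FIO calculus for one-sided folds:\\ composition, necessity and normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a Fourier integral operator of order $m-\frac k4$ from a manifold $Y$ to a manifold of dimension $\dim Y+k$. For $k=1$, the case of marine seismic imaging, Felea and Greenleaf placed $F^*F$ in a paired Lagrangian class under three hypotheses on the canonical relation: its right projection is a submersion with folds, its left projection is a cross cap, and the images of the critical set are nonradial. We show that the first hypothesis alone suffices, for every $k\ge0$. Microlocally $F^*F\in I^{2m-k/2,\,k/2}(\Delta,\tC)$ with $\tC$ smooth, and the gain $k/2$ is sharp. The hypothesis is necessary when $k\le1$, and for every $k$ it is necessary if the conclusion is to survive small perturbations. We also determine when $\tC$ is a two-sided fold, which can fail for hyperbolic folded cross caps. At nonradial points this happens exactly when the canonical relation is equivalent to an explicit normal form.
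\end{abstract}

\section{Introduction}

In linearized seismic imaging one tries to recover a singular perturbation of a known smooth sound speed from waves recorded at the surface. Under standard assumptions on the rays, the map $F$ from the perturbation to the data is a Fourier integral operator (FIO) from the subsurface $Y$ to a data manifold $X$; see Nolan and Symes \cite{NS}. The image is formed by applying $F^*$. Its quality therefore depends on the normal operator $F^*F$, and hence on the projections $\pi_L:C\to T^*X$ and $\pi_R:C\to T^*Y$ of the canonical relation $C$ of $F$. Put $k=\dim X-\dim Y$ and write the order of $F$ as $m-\frac k4$. If $\pi_L$ is an embedding, then $F^*F$ is a pseudodifferential operator ($\Psi$DO) of order $2m$. Caustics can make the projections singular, and $F^*F$ then acquires a second part, which appears in the image as an artifact.

For a single source and fold caustics, $k=0$ and both projections are folds. Nolan \cite{N} and Felea \cite{F} showed that $F^*F$ lies in the class $I^{2m,0}(\Delta,\tC)$ associated with the diagonal $\Delta$ and a second canonical relation $\tC$. For marine data, $k=1$. Here Felea and Greenleaf \cite[Thm.~6.1]{FG} obtained $F^*F\in I^{2m-\frac12,\frac12}(\Delta,\tC)$ when $C$ is a \emph{folded cross cap}: $\pi_R$ is a submersion with folds, $\pi_L$ is a cross cap, and both images of the critical set are nonradial. Their theorem underlies the Sobolev estimates of \cite{FGP} and the analysis of borehole data in \cite{FGGN}. Relations with $\pi_R$ folded and $\pi_L$ maximally degenerate had been treated earlier by Guillemin \cite{G} and by Greenleaf and Uhlmann \cite{GrU}. Each of these composition theorems prescribes the singularities of both projections.

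Our purpose is to show that no hypothesis on $\pi_L$ is needed. If $\pi_R$ is a submersion with folds at a point of $C$, and $F$ is microlocalized near that point, then for every $k\ge0$
\begin{equation}\label{intro}
F^*F\in I^{2m-\frac k2,\frac k2}(\Delta,\tC),
\end{equation}
where $\tC$ is smooth and meets $\Delta$ cleanly in codimension one (Theorem \ref{main}). Radial points are allowed. \emph{Thus each excess dimension of the data lowers the order of the artifact by exactly $\frac12$, whatever the left projection does.}

The remaining hypothesis cannot be weakened. For $k\le1$, and so in the setting of \cite{FG}, the inclusion (\ref{intro}) holds for all $F$ microlocalized near a singular point \emph{if and only if} $\pi_R$ is a submersion with folds there. For $k\ge2$ we prove the same equivalence when (\ref{intro}) is also required for nearby canonical relations (Theorem \ref{nec}).

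It is further asserted in \cite[Thm.~6.1]{FG} that $\tC$ is always a two-sided fold. This is correct for elliptic folded cross caps, but we give hyperbolic counterexamples. Theorem \ref{nf} supplies the exact condition. It also shows that, at nonradial points, this condition is equivalent to $C$ being conjugate to an explicit model. This answers the question about normal forms raised at the start of \cite[\S6]{FG}.

The proof of (\ref{intro}) normalizes the phase of $F^*F$ directly, using Kuranishi's factorization and the Morse lemma. That a one-sided fold leads to nondegenerate stationary phase in $F^*F$ was exploited by Greenleaf and Seeger \cite{GS} to prove norm estimates. Here it is used to identify the kernel.

Sections 2 and 3 fix the terminology for singularities and for paired Lagrangian distributions. Section 4 presents the models and the counterexamples. The composition theorem is proved in \S5, its converse in \S6, and the normal form in \S7.

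\section{Canonical relations and singularity classes}

Throughout, $\dim Y=n$ and $\dim X=n+k$ with $k\ge0$, and $C\subset(T^*X\setminus0)\times(T^*Y\setminus0)$ is a smooth conic canonical relation. We fix $c_0=(x_0,\xi_0;y_0,\eta_0)\in C$, put $\rho_0=\pi_R(c_0)$, and shrink conic neighborhoods of these points without comment. Operators act on half-densities. For an open cone $\Gamma\subset C$, let $I^\mu(\Gamma)$ denote the FIOs of order $\mu$ associated with $C$ which have compactly supported kernel and wave front relation in $\Gamma$.

We use the following standard facts \cite[Chs.~21, 25]{H}. The forms $\xi\,dx$ and $\eta\,dy$ agree on $C$. The maps $d\pi_L$ and $d\pi_R$ have coisotropic images and drop rank by the same amount, called the \emph{corank}. A point is \emph{singular} if its corank is positive. If $\Gamma$ is a small cone about a nonsingular point and $F_j\in I^{m_j-k/4}(\Gamma)$, the clean intersection calculus shows that $F_1^*F_2$ is a $\Psi$DO of order $m_1+m_2$.

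\begin{definition}
Suppose $c_0$ has corank one. Let $t$ be a function such that $dt(\rho_0)\neq0$ annihilates the image of $d\pi_R$. The \emph{Hessian of $\pi_R$} is the restriction of $\Hess(t\circ\pi_R)$ to the $(k+1)$-dimensional space $\Ker d\pi_R$. It is well defined up to a nonzero factor. If it is nondegenerate, $\pi_R$ is a \emph{submersion with folds} at $c_0$, and we call $c_0$ a \emph{fold point}. A fold point is \emph{elliptic} if the Hessian is definite, and \emph{hyperbolic} otherwise.
\end{definition}

Near a fold point $\pi_R$ has the form $(v,u)\mapsto(v,Q(u))$, with $Q$ a nondegenerate quadratic form on $\R^{k+1}$. The singular set $\so=\{u=0\}$ is mapped diffeomorphically onto a conic hypersurface $\Sigma\subset T^*Y\setminus0$.

The map $\pi_L$ is a \emph{cross cap} if it has the local form $(v,s)\mapsto(v,v_1s,\dots,v_ks,s^2)$. For $k=0$ both singularities are Whitney folds, and a relation whose two projections are folds is a \emph{two-sided fold}. A conic submanifold is \emph{nonradial} at a point if the canonical one-form does not vanish on its tangent space there. In \cite{FG}, $C$ is called a \emph{folded cross cap} if $k=1$, $\pi_R$ is a submersion with folds, $\pi_L$ is a cross cap, and $\pi_R(\so)$, $\pi_L(\so)$ are nonradial.

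\begin{definition}\label{null}
Let $c_0$ be a fold point, let $t$ be a defining function of $\Sigma$, and let $e$ span $\Ker d\pi_L(c_0)$. We call $c_0$ \emph{nonnull} if $\Hess(t\circ\pi_R)(e,e)\ne0$.
\end{definition}

Here the Hessian is a form on all of $T_{c_0}C$, with radical $T_{c_0}\so$. If $\pi_L$ is a cross cap, then $e\notin T_{c_0}\so$. Hence \emph{an elliptic fold point at which $\pi_L$ is a cross cap is nonnull}.

\section{Distributions associated to a pair of Lagrangians}

The classes $I^{p,l}$ go back to Melrose and Uhlmann \cite{MU} and Guillemin and Uhlmann \cite{GuU}. We use the description by Mendoza's multi-phase functions \cite{M}, which is the one employed in the proofs of \cite{FG} and taken as the definition in \cite[\S2.2]{FGP}. Let $\Lambda_0,\Lambda_1\subset T^*Z\setminus0$ be conic Lagrangians meeting cleanly in codimension one, and let $d=\dim Z$.

\begin{definition}
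A \emph{multi-phase function} at $q_0\in\Lambda_0\cap\Lambda_1$ is a function $\psi(z,\theta,\sigma)$, homogeneous of degree one in $(\theta,\sigma)\in\R^N\times\R$ and defined near a point $(z_0,\theta_0,0)$, with the following property. The functions $\psi|_{\sigma=0}$ and $\psi$ are nondegenerate phase functions parametrizing $\Lambda_0$ and $\Lambda_1$, respectively, and for both of them the base point corresponds to $q_0$.
\end{definition}

Such functions exist at every point of the intersection \cite{M}.

\begin{definition}
The class $I^{p,l}(\Lambda_0,\Lambda_1)$ consists of locally finite sums of elements of $I^{p+l}(\Lambda_0)+I^p(\Lambda_1)$ and of integrals
\begin{equation}\label{ipl}
\int e^{i\psi(z,\theta,\sigma)}a(z,\theta,\sigma)\,d\theta\,d\sigma .
\end{equation}
Here $\psi$ is a multi-phase function, $a$ is supported in a small cone about its base point, and
\begin{gather}
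|\p_z^\alpha\p_\theta^\beta\p_\sigma^ja|\le C_{\alpha\beta j}\langle\theta,\sigma\rangle^{\tilde p-|\beta|}\langle\sigma\rangle^{\tilde l-j},\label{svs}\\
p=\tilde p+\tilde l+\frac{N+1}2-\frac d4,\qquad l=-\tilde l-\frac12.\label{orders}
\end{gather}
For a canonical relation $\tC$ meeting $\Delta$ cleanly in codimension one, $I^{p,l}(\Delta,\tC)$ is the class of operators with kernels in $I^{p,l}(\Delta',\tC')$.
\end{definition}

These distributions are Lagrangian of order $p+l$ on $\Lambda_0\setminus\Lambda_1$, and of order $p$ on $\Lambda_1\setminus\Lambda_0$. With $p+l$ fixed, the class grows as $l$ decreases.

\begin{remark}\label{deffn}
Identify $\Lambda_0$ locally with the critical set of $\psi|_{\sigma=0}$. Then $\psi_\sigma$ is a defining function for $\Lambda_0\cap\Lambda_1$ in $\Lambda_0$. Indeed, it vanishes at $q_0$, and all its zeros lie in $\Lambda_1$. If its differential vanished at $q_0$, the two critical sets would be tangent there, giving $T_{q_0}\Lambda_0=T_{q_0}\Lambda_1$.
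\end{remark}

\section{Model cases}

Let $n\ge2$, and write $x=(x',x_n,x'')\in\R^{n-1}\times\R\times\R^k$, $y=(y',y_n)$ and $s=x_n-y_n$. For a nondegenerate quadratic form $q$ on $\R^k$, let $C_q$ be the canonical relation parametrized near $x=0$, $y=0$, $\theta'=(1,0,\dots,0)$ by
\begin{equation}\label{model}
(x'-y')\cdot\theta'+\theta_1\big(s^3+s\,q(x'')\big).
\end{equation}
The functions $(y,\eta',s,x'')$ are coordinates on $C_q$, and $\eta_n=\theta_1(3s^2+q(x''))$. So $\pi_R$ is a submersion with folds, with $\Sigma=\{\eta_n=0\}$. The kernel of $d\pi_L$ is spanned by $\p_s$, taken with $x$ and $\theta'$ fixed, and hence the fold points are nonnull. Distinct points have the same image under $\pi_L$ precisely when they have the same $(x,\theta')$, with $x''=0$, and opposite values of $s$. It follows that the closure of $(C_q^t\circ C_q)\setminus\Delta$ is the two-sided fold with phase
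\begin{equation}\label{cubic}
(y'-\ty')\cdot\theta'+\tfrac14\theta_1(y_n-\ty_n)^3 .
\end{equation}

Our second family behaves differently. Let $\beta$ be a smooth odd function with $\beta'(0)=0$, let $\chi$ be a cutoff equal to $1$ near the origin, and consider the Radon transform from $\R^2$ to $\R^3$ given by
\[
F_\beta f(x)=\int f\big(x_1+x_3s^2+\beta(s),\,x_2+s\big)\,\chi(x,s)\,ds .
\]
With $h=2x_3s+\beta'(s)$, its canonical relation is
\[
C^\beta=\Big\{\big(x,\ \theta(1,-h,s^2);\ (x_1+x_3s^2+\beta(s),\,x_2+s),\ \theta(1,-h)\big):\theta\ne0\Big\}.
\]
The only critical point of $h(s,x_3)$ is the origin, where its Hessian has determinant $-4$. Using the coordinates $(y,\theta,s,x_3)$, we see that $\pi_R$ is a hyperbolic submersion with folds. Since $\beta'$ is a smooth function of $s^2$, the map $\pi_L$ is equivalent to $(x,\theta,s)\mapsto(x,\theta,x_3s,s^2)$, a cross cap. The images of $\so$ are $\{\eta_2=0\}$ and $\{x_3=\xi_2=\xi_3=0\}$, and both are nonradial. Thus every $C^\beta$ is a folded cross cap.

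The double points of $\pi_L$ are given by $x_3=0$, $s\leftrightarrow-s$. The closure of the off-diagonal part of $(C^\beta)^t\circ C^\beta$ is therefore
\[
\tC^\beta=\big\{(y,\eta;\ty,\eta):\ y-\ty=2(\beta(s),s),\ \ \eta_2=-\beta'(s)\eta_1\big\}.
\]
Both of its projections have the form $(y,\eta_1,s)\mapsto(y,\eta_1,-\beta'(s)\eta_1)$. \emph{They are folds at $s=0$ only if $\beta'''(0)\neq0$.} For $\beta=0$ they drop rank everywhere. By Theorem \ref{main}(iii) below, $F_\beta^*F_\beta$ really is singular along $\tC^\beta$ near the origin, so no other relation can take its place. This contradicts the two-sided fold assertion of \cite[Thm.~6.1]{FG}. Taking products with a diagonal gives examples in all higher dimensions.

For $\beta=s^{2j+1}$, $j\ge1$, the Jacobians of the projections of $\tC^\beta$ vanish to order $2j-1$. Hence there are infinitely many hyperbolic folded cross caps which are inequivalent under canonical transformations.

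\section{The composition calculus for one-sided folds}

\begin{theorem}\label{main}
Let $k\ge0$, and suppose that $\pi_R$ is a submersion with folds at $c_0$. There are an open cone $\Gamma\ni c_0$ in $C$ and a smooth conic canonical relation $\tC\subset(T^*Y\setminus0)\times(T^*Y\setminus0)$ with the following properties.
\begin{itemize}
\item[(i)] $\tC$ is symmetric and meets $\Delta$ cleanly in codimension one, along the diagonal of $\Sigma$. Near $(\rho_0,\rho_0)$ it is the closure of $(\Gamma^t\circ\Gamma)\setminus\Delta$.
\item[(ii)] If $F_j\in I^{m_j-\frac k4}(\Gamma)$ for $j=1,2$, then
\[
F_1^*F_2\in I^{m_1+m_2-\frac k2,\,\frac k2}(\Delta,\tC).
\]
\item[(iii)] If $F_1$ and $F_2$ are elliptic at $c_0$, then $F_1^*F_2$ is an elliptic FIO of order $m_1+m_2-\frac k2$ at each point of $\tC\setminus\Delta$ near $(\rho_0,\rho_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
For the marine geometry with fold caustics, $k=m=1$ and $\pi_R$ is a submersion with folds \cite[\S4]{FG}. So $F^*F\in I^{\frac32,\frac12}(\Delta,\tC)$ microlocally, without the two nonradiality assumptions imposed there. The theorem also applies, with $k=0$, to the Radon transforms over indefinite quadrics in \cite[\S5]{AFKNQ}, for which $\pi_R$ is a fold and $\pi_L$ has cusps.
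\end{remark}

We need two propositions. The first is standard and holds at any point of $C$. It represents $F$ in the frequency variables on both sides, which is why radial points cause no difficulty.

\begin{proposition}\label{gen}
In suitable local coordinates on $X$ and $Y$,
\begin{equation}\label{CH}
C=\{(-H_\xi,\xi;H_\eta,\eta)\}
\end{equation}
near $c_0$, with $H(\xi,\eta)$ homogeneous of degree one. For $\Gamma$ small, the operators in $I^{m-k/4}(\Gamma)$ are, modulo kernels in the Schwartz class, those of the form
\begin{equation}\label{FH}
\widehat{Ff}(\xi)=\int e^{iH(\xi,\eta)}a(\xi,\eta)\hat f(\eta)\,d\eta,\qquad a\in S^{m-\frac{n+k}2},
\end{equation}
where $a$ vanishes near the origin and is supported in a closed subcone of $\Gamma$.
\end{proposition}

\begin{proof}
Consider the map $(\delta\xi-\tau\,\delta x,\ \delta\eta+\tau\,\delta y)$ on $T_{c_0}C$. Its determinant is a polynomial in $\tau$. It is nonzero at $\tau=i$: if $v$ is a complex null vector, the vanishing of the symplectic product of $v$ and $\bar v$ gives $|\delta x|^2+|\delta y|^2=0$, and so $v=0$. The map is therefore invertible for some real $\tau$. Since $\xi_0\ne0$ and $\eta_0\neq0$, quadratic changes of coordinates on $X$ and $Y$ turn it into $(\delta\xi,\delta\eta)$.

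Thus $(\xi,\eta)$ are coordinates on $C$. The function $H=y\cdot\eta-x\cdot\xi$ on $C$ satisfies $dH=y\,d\eta-x\,d\xi$, which gives (\ref{CH}). Formula (\ref{FH}) is the description of the Fourier transform of a Lagrangian distribution in \cite[Prop.~25.1.3]{H}.
\end{proof}

For operators of the form (\ref{FH}), Parseval's formula gives
\begin{equation}\label{comp}
\widehat{F_1^*F_2f}(\zeta)=(2\pi)^{-k}\iint e^{i(\eta-\zeta)\cdot G(\xi,\eta,\zeta)}\,\overline{a_1(\xi,\zeta)}\,a_2(\xi,\eta)\hat f(\eta)\,d\xi\,d\eta,
\end{equation}
where we have written $H(\xi,\eta)-H(\xi,\zeta)=(\eta-\zeta)\cdot G$ with
\[
G(\xi,\eta,\zeta)=\int_0^1H_\eta\big(\xi,\zeta+\tau(\eta-\zeta)\big)\,d\tau .
\]
Because $\xi_0\ne0$, the amplitude in (\ref{comp}) is supported in a small cone about $(\xi_0,\eta_0,\eta_0)$. The map $G$ is homogeneous of degree zero and invariant under the involution $\iota(\xi,\eta,\zeta)=(\xi,\zeta,\eta)$.

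\begin{proposition}\label{morse}
Let $c_0$ be a fold point. After the coordinates on $Y$ are reordered, there are functions $w\in\R^{n-1}$ and $u\in\R^{k+1}$ of $(\xi,\eta,\zeta)$, homogeneous of degree zero, such that $(w,u,\eta,\zeta)$ are coordinates near $(\xi_0,\eta_0,\eta_0)$ and
\begin{equation}\label{G}
G=\big(w,\ Q(u)+g(w,\eta,\zeta)\big).
\end{equation}
Here $Q$ is a fixed nondegenerate quadratic form, and $g$ is symmetric and homogeneous of degree zero in $(\eta,\zeta)$. The function $w$ and the set $\{u=0\}$ are invariant under $\iota$.
\end{proposition}

\begin{proof}
Since $\pi_R(\xi,\eta)=(H_\eta,\eta)$, the hypothesis says that the map $\xi\mapsto G(\xi,\eta_0,\eta_0)=H_\eta(\xi,\eta_0)$ is a submersion with folds at $\xi_0$. Order its components so that the first $n-1$ have independent $\xi$-differentials, and take $w=(G_1,\dots,G_{n-1})$ as part of a system of coordinates in $\xi$. As a function of the other $k+1$ coordinates, $G_n$ has a nondegenerate critical point at the base point.

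Apply the Morse lemma with parameters $(w,\eta,\zeta)$ on the slice $|\eta+\zeta|=2|\eta_0|$, and extend by homogeneity. This gives (\ref{G}). The set $\{u=0\}$ is where $d_\xi G$ drops rank, and $g$ is the value of $G_n$ there. The symmetry statements now follow from $G\circ\iota=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operators (\ref{FH}) and their adjoints are continuous on Schwartz functions, so the remainders in Proposition \ref{gen} contribute only smooth kernels to $F_1^*F_2$. Write $\eta=(\eta',\eta_n)$, and put
\[
\sigma=\eta_n-\zeta_n,\qquad R(w,\eta,\zeta)=(\eta'-\zeta')\cdot w+\sigma\,g(w,\eta,\zeta).
\]
By (\ref{G}),
\begin{equation}\label{split}
H(\xi,\eta)-H(\xi,\zeta)=R(w,\eta,\zeta)+\sigma Q(u).
\end{equation}
We change variables from $\xi$ to $(w,u)$ in (\ref{comp}). Up to a constant factor, the kernel of $F_1^*F_2$ is
\begin{equation}\label{K}
K(y,\ty)=\int e^{i\psi}B(w,\eta,\zeta;\sigma)\,dw\,d\eta\,d\zeta,\qquad \psi=y\cdot\zeta-\ty\cdot\eta+R,
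\end{equation}
where
\[
B(w,\eta,\zeta;\tau)=\int e^{i\tau Q(u)}b(w,u,\eta,\zeta)\,du,\qquad
b=\overline{a_1(\xi,\zeta)}\,a_2(\xi,\eta)\Big|\det\frac{\p\xi}{\p(w,u)}\Big| .
\]
We shall show that (\ref{K}) has the form (\ref{ipl}), with homogeneous phase variables $\sigma$ and $\theta=(\eta,\zeta',|\eta|w)\in\R^{3n-2}$.

\smallskip
\emph{The phase.} The critical equations of $\psi|_{\sigma=0}$ are $y'=w=\ty'$, $y_n=\ty_n$ and $\eta'=\zeta'$. So this phase is nondegenerate and parametrizes $\Delta$. The critical equations of $\psi$ itself are
\[
y=-R_\zeta,\qquad \ty=R_\eta,\qquad R_w=\eta'-\zeta'+\sigma g_w=0 .
\]
At $\sigma=0$ their Jacobian with respect to $(y,\ty,\eta'-\zeta')$ is invertible. Hence $\psi$ is nondegenerate. It parametrizes the smooth canonical relation
\begin{equation}\label{tC}
\tC=\{(-R_\zeta,\zeta;R_\eta,\eta):R_w=0\},
\end{equation}
on which $(w,\eta+\zeta,\sigma)$ are coordinates. Interchanging $\eta$ and $\zeta$ changes the sign of $R$, so $\tC$ is symmetric.

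Setting $\zeta=\eta$ in (\ref{G}) shows that $\Sigma=\{y_n=g(y',\eta,\eta)\}$. On $\tC\cap\{\sigma=0\}$ we have $\zeta=\eta$ and $y=\ty=(w,g(w,\eta,\eta))$, so this set is the diagonal of $\Sigma$. The function $\eta_n-\zeta_n$ vanishes on $\Delta$ and has nonzero differential on $\tC$. Therefore $\Delta\cap\tC=\tC\cap\{\sigma=0\}$, the intersection is clean of codimension one, and $\psi$ is a multi-phase function for $(\Delta',\tC')$.

The points $(\xi,\eta)$ and $(\xi,\zeta)$ of $C$ have the same image under $\pi_L$ exactly when (\ref{split}) is critical in $\xi$, that is, when $R_w=0$ and $\sigma u=0$. If $\sigma=0$, this means $\eta=\zeta$. The other solutions lie in the manifold
\begin{equation}\label{W}
W=\{u=0,\ R_w=0\}.
\end{equation}
Differentiating (\ref{split}) at a point of $W$ gives $H_\eta(\xi,\eta)=R_\eta$ and $H_\eta(\xi,\zeta)=-R_\zeta$. Thus
\begin{equation}\label{Wmap}
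W\ni(\xi,\eta,\zeta)\longmapsto\big(\pi_R(\xi,\zeta),\pi_R(\xi,\eta)\big)\in\tC
\end{equation}
is a diffeomorphism. This proves (i).

\smallskip
\emph{The amplitude.} Put $M=m_1+m_2$. The Jacobian in $b$ is homogeneous of degree $n+k$. So $b$ is a symbol of order $M$ in $(\eta,\zeta)$, with compact support in $(w,u)$. Stationary phase, together with the identity $\tau\p_\tau e^{i\tau Q}=\frac12u\cdot\p_ue^{i\tau Q}$ and integration by parts, gives
\[
|\p_w^\alpha\p_{\eta,\zeta}^\beta\p_\tau^jB|\le C_{\alpha\beta j}\langle\eta\rangle^{M-|\beta|}\langle\tau\rangle^{-\frac{k+1}2-j}.
\]
Now set $\tau=\sigma$ and $\zeta_n=\eta_n-\sigma$. Then $\p_\sigma=\p_\tau-\p_{\zeta_n}$, and $\langle\eta\rangle^{-1}\le C\langle\sigma\rangle^{-1}$ on the support. Replacing $w$ by $|\eta|w$ contributes the factor $|\eta|^{1-n}$. The amplitude therefore satisfies (\ref{svs}) with $\tilde p=M-n+1$ and $\tilde l=-\frac{k+1}2$. With $N=3n-2$ and $d=2n$, (\ref{orders}) yields
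\[
p=M-n+1-\frac{k+1}2+\frac{3n-1}2-\frac n2=M-\frac k2,\qquad l=\frac k2 .
\]
This proves (ii).

Near a point of $\tC\setminus\Delta$, $|\sigma|$ is comparable to $|\eta|$. There $B=c_\pm|\sigma|^{-(k+1)/2}\,b|_{u=0}$ modulo a symbol of one order lower, where $c_\pm\ne0$ depends only on $Q$ and the sign of $\sigma$. This proves (iii).
\end{proof}

Distant points of $C$ with the same image under $\pi_L$ also contribute to $F^*F$, and no local hypothesis controls them. Transversality is enough to give a global statement.

\begin{corollary}
Suppose that $C$ is closed in $T^*(X\times Y)\setminus0$ and that all its singular points are fold points. Suppose also that $d\pi_L(T_cC)$ and $d\pi_L(T_{c'}C)$ are transversal whenever $c\ne c'$ and $\pi_L(c)=\pi_L(c')$. If $F$ is a properly supported FIO of order $m-\frac k4$ associated with $C$, then $F^*F$ is a locally finite sum of
\begin{itemize}
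\item $\Psi$DOs of order $2m$,
\item operators in $I^{2m-\frac k2,\frac k2}(\Delta,\tC)$, with $\tC$ as in Theorem \ref{main}, and
\item FIOs of order $2m-\frac k2$ whose canonical relations are disjoint from $\Delta$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that the kernel of $F$ has compact support. By compactness, a fine microlocal partition of unity reduces the problem to $F_1^*F_2$, with $F_1$ and $F_2$ microlocalized near points $c$ and $c'$. The product is smoothing unless, after rescaling $c'$, we have $\pi_L(c)=\pi_L(c')$. If $c=c'$, use the clean calculus or Theorem \ref{main}. If $c\neq c'$, then $\pi_R(c)\ne\pi_R(c')$, and the transversal calculus gives an FIO of order $2(m-\frac k4)$.
\end{proof}

\section{Necessity of the fold hypothesis}

We say that $C$ \emph{has gain $l$ at $c_0$} if there are an open cone $\Gamma\ni c_0$ and a canonical relation $\Lambda$, meeting $\Delta$ cleanly in codimension one, such that $F^*F\in I^{-l,l}(\Delta,\Lambda)$ for every $F\in I^{-k/4}(\Gamma)$. By Theorem \ref{main}, $C$ has gain $\frac k2$ at every fold point. At a nonsingular point it has every gain.

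\begin{theorem}\label{nec}
Let $c_0$ be a singular point of $C$, of any corank, and let $l>\frac k2-\frac16$.
\begin{itemize}
\item[(i)] If $k\le1$ and $C$ has gain $l$ at $c_0$, then $c_0$ is a fold point.
\item[(ii)] For any $k$, if $c_0$ is not a fold point, there are canonical relations through $c_0$, arbitrarily $C^\infty$-close to $C$ near $c_0$, which do not have gain $l$ at $c_0$.
\item[(iii)] If $c_0$ is a fold point and $C$ has gain $l$ there, then $l\le\frac k2$.
\end{itemize}
\end{theorem}

Being a fold point or a nonsingular point is an open condition. So for every $k$, these are exactly the points at which the gain $\frac k2$ persists under small perturbations of $C$.

The proof compares two descriptions of the symbol of $F^*F$ on the diagonal.

\begin{proposition}\label{push}
Suppose that $C$ has gain $l>-\frac12$ at $c_0$. Then there is a function $t$ near $\rho_0$, with $t(\rho_0)=0$ and $dt\ne0$, which has the following property. Given coordinates $(v,t)$ centered at $\rho_0$, there are smooth densities $\alpha\ge0$ on $C$, positive at $c_0$ and with arbitrarily small support, such that the partial Fourier transform in $t$ of $\mu=(\pi_R)_*\alpha$ is continuous and satisfies
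\begin{equation}\label{decay}
|\hat\mu(v,\tau)|\le C\langle\tau\rangle^{-l-\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
Take $F$ as in (\ref{FH}). We choose $a$ to agree, for large arguments, with a function $a_0$ which is homogeneous of degree $-\frac{n+k}2$, nonzero at $(\xi_0,\eta_0)$, and supported in a narrow cone. Let $K$ be the kernel of $F^*F$, and set
\[
\Theta_\lambda(y,\eta)=\int K(y,\ty)\,e^{-i\lambda(y-\ty)\cdot\eta}\,d\ty .
\]
We compute the distributional limit of $\Theta_\lambda$ near $\rho_0$, as $\lambda\to\infty$, in two ways.

First, (\ref{comp}) gives, for large $\lambda$,
\[
\Theta_\lambda(y,\eta)=(2\pi)^{-k}\lambda^n\iint e^{i\lambda(\zeta-\eta)\cdot(y-G)}\,\overline{a_0(\xi,\zeta)}\,a_0(\xi,\eta)\,d\xi\,d\zeta .
\]
Pair this with a test function, integrate first in $y$, and substitute $\zeta=\eta+\vartheta/\lambda$. The integrand decreases rapidly in $\vartheta$, uniformly in $\lambda$. Dominated convergence and Fourier inversion give
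\begin{equation}\label{lim1}
\Theta_\lambda\longrightarrow(2\pi)^{n-k}(\pi_R)_*\big(|a_0|^2d\xi\,d\eta\big).
\end{equation}

Second, we use $K\in I^{-l,l}(\Delta',\Lambda')$. If $(\rho_0,\rho_0)\in\Lambda$, let $t$ be a defining function of $\Delta\cap\Lambda$ in $\Delta\simeq T^*Y\setminus0$. Otherwise any $t$ will do. Terms whose wave front relation misses $(\rho_0,\rho_0)$ contribute zero to the limit near $\rho_0$. A $\Psi$DO of order zero contributes a family which is bounded in $C^\infty$. Since $\tilde l=-l-\frac12<0$, an ordinary symbol of order $\tilde p+\tilde l$ satisfies (\ref{svs}), so a term in $I^{-l}(\Lambda)$ can be written microlocally in the form (\ref{ipl}). We are left with finitely many terms (\ref{ipl}), localized near $(\rho_0,\rho_0)$, and for these $\tilde p=(n-N)/2$.

With $s=\sigma/\lambda$, such a term contributes
\[
\int\Big(\lambda^N\iint e^{i\lambda[\psi(y,\ty,\theta,s)-(y-\ty)\cdot\eta]}a(y,\ty,\lambda\theta,\sigma)\,d\ty\,d\theta\Big)d\sigma .
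\]
Integration by parts in $\ty$ lets us restrict $\theta$ to a compact set not containing $0$, and then $s$ is small. Since $\psi|_{\sigma=0}$ parametrizes a canonical graph, the inner phase has a unique critical point in $(\ty,\theta)$, and it is nondegenerate. The critical value vanishes at $s=0$, so it equals $sP(\rho,s)$, where $\rho=(y,\eta)$. Moreover $P(\rho,0)=\psi_\sigma$, which is a nonvanishing multiple of $t$ by Remark \ref{deffn}. As $N+\tilde p-\frac{n+N}2=0$, stationary phase turns the contribution into
\[
\int e^{i\sigma P(\rho,\sigma/\lambda)}A_\lambda(\rho,\sigma)\,d\sigma+O(\lambda^{-\infty}),
\]
where the $A_\lambda$ form a bounded family of symbols of order $\tilde l$ in $\sigma$.

Pass to a sequence of $\lambda$ along which the $A_\lambda$ and the $\Psi$DO contribution converge in $C^\infty$. After pairing with a test function, integration by parts in $\rho$ gives uniform rapid decay in $\sigma$, so we may take the limit under the integral. Rescaling $\sigma$ by $P(\rho,0)/t$, we conclude that the limit (\ref{lim1}) has the form $\int e^{i\sigma t}A(v,t,\sigma)\,d\sigma$ near $\rho_0$, with $A\in S^{\tilde l}$, modulo a smooth function.

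Finally, let $\chi\ge0$ be a cutoff with small support and $\chi(\rho_0)>0$, and put $\alpha=(\chi\circ\pi_R)|a_0|^2d\xi\,d\eta$. Then $\hat\mu$ is continuous and is bounded by $C_j\int\langle\tau-\sigma\rangle^{-j}\langle\sigma\rangle^{\tilde l}d\sigma$ for all large $j$. This gives (\ref{decay}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
We use an elementary fact, obtained by pairing with a Fej\'er kernel. If $\mu_0$ is a finite positive measure on $\R$, $0<\gamma<1$ and $0<\epsilon<1$, then
\begin{equation}\label{fejer}
|\hat\mu_0(\tau)|\le A\langle\tau\rangle^{-\gamma}\ \text{ for all }\tau\quad\Longrightarrow\quad\mu_0([-\epsilon,\epsilon])\le C_\gamma A\,\epsilon^\gamma .
\end{equation}
In (i) and (ii) we may decrease $l$, so there we take $l=\frac k2-\delta$ with $0<\delta<\frac16$.

\smallskip
\emph{Points of corank one.} Suppose that $c_0$ has corank one and that $C$ has gain $l$ there. Choose $v$ so that the line $\Ker dv(\rho_0)$ is transversal both to $\{t=0\}$ and to the image of $d\pi_R$. Then $C$ has coordinates $(v,u)$, with $u\in\R^{k+1}$, in which $\pi_R=(v,h(v,u))$. The function $h(0,\cdot)$ has a critical point at $0$, and its Hessian there is the Hessian of $\pi_R$. Let $\nu$ be the nullity. At $v=0$, (\ref{decay}) reads
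\begin{equation}\label{fiber}
\int e^{-i\tau h(0,u)}\alpha(0,u)\,du=O(|\tau|^{-l-\frac12}).
\end{equation}
If $\nu=0$, the left side has exact size $|\tau|^{-(k+1)/2}$, which proves (iii).

Suppose that $\nu=1$ or $2$. By the Morse lemma with parameters we may assume that $h(0,u)=Q(u')+f(u'')$, where $Q$ is nondegenerate, $u''\in\R^\nu$ and $f=O(|u''|^3)$. Put $\alpha_0=\alpha|_{v=0,u'=0}$. By stationary phase in $u'$, the left side of (\ref{fiber}) equals
\[
c_\pm|\tau|^{-\frac{k+1-\nu}2}\Big(\int e^{-i\tau f}\alpha_0\,du''+O(|\tau|^{-1})\Big).
\]
Hence $\int e^{-i\tau f}\alpha_0\,du''=O(|\tau|^{-\nu/2+\delta})$. By (\ref{fejer}), the $\alpha_0$-measure of $\{|f|\le\epsilon\}$ is $O(\epsilon^{\nu/2-\delta})$. But this set contains a ball of radius $c\epsilon^{1/3}$ about $0$. It follows that $\delta\ge\nu/6$, a contradiction. We have shown, for every $k$, that
\begin{equation}\label{nullity}
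\text{gain $l$ is impossible at a point of corank one and nullity $1$ or $2$.}
\end{equation}

\emph{Proof of (i).} Let $r\ge1$ be the corank, so that $\dim\Ker d\pi_R=k+r$. Take a box about $c_0$ with sides $\epsilon^{1/2}$ along this kernel and $\epsilon$ in $2n-r$ complementary directions. It is mapped into a ball of radius $O(\epsilon)$ about $\rho_0$. Therefore
\[
\mu\{|v|\le\epsilon,\ |t|\le\epsilon\}\ge c\,\epsilon^{2n+\frac{k-r}2}.
\]
Since $k\le1$, the number $\gamma=\frac{k+1}2-\delta$ lies in $(0,1)$. By (\ref{decay}) and (\ref{fejer}), the same measure is $O(\epsilon^{2n-1+\gamma})$. Thus $r\le1+2\delta$, and so $r=1$. Now $\nu\le k+1\le2$, and (\ref{nullity}) gives $\nu=0$.

\smallskip
\emph{Proof of (ii).} By (\ref{nullity}), it suffices to perturb $H$ in (\ref{CH}) so that $c_0$ has corank one and nullity one. Write $z=(\xi,\eta)$ and $z_0=(\xi_0,\eta_0)$, and let $L$ be a linear form with $L(z_0)=1$. If $P$ is a homogeneous polynomial of degree $j\ge2$ on $\R^{2n+k}/\R z_0$, then $P/L^{j-1}$ is homogeneous of degree one and has leading Taylor term $P$ at $z_0$. We add such functions to $H$.

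With $j=2$ we can add any matrix $M$ to $H_{\xi\eta}(z_0)$. Indeed, choose symmetric matrices $A_1,A_2$ with $A_1\xi_0=-M\eta_0$ and $A_2\eta_0=-M^t\xi_0$. Then $\left(\begin{smallmatrix}A_1&M\\M^t&A_2\end{smallmatrix}\right)$ annihilates $z_0$, so it defines a form on the quotient.

Let $V=\Ker H_{\eta\xi}(z_0)\subset\R^{n+k}$ and $E=\Ker H_{\xi\eta}(z_0)\subset\R^n$. These have dimensions $k+r$ and $r$. For $e\in E\setminus0$, let $Q_e$ be the restriction to $V$ of the $\xi$-Hessian of $e\cdot H_\eta$. When $r=1$, this is the Hessian of $\pi_R$. With $j=3$ we can change $Q_e$ arbitrarily without changing $H_{\xi\eta}(z_0)$. This is because $V$ injects into $\R^{2n+k}/\R z_0$, the image of $e$ in that quotient is nonzero, and every quadratic form is $\p_eP$ for some cubic $P$. A degenerate form is a limit of forms of nullity one, so the case $r=1$ is finished.

If $r\ge2$, then $E\setminus0$ is connected. Since $Q_{-e}=-Q_e$, some $Q_e$ is not definite, and we choose $v_0\neq0$ with $Q_e(v_0)=0$. The $Q_e$-orthogonal space of $v_0$ has dimension at least $k+1$. Inside it choose a $(k+1)$-dimensional subspace $V'\ni v_0$. Then $Q_e|_{V'}$ is degenerate. An arbitrarily small change of $H_{\xi\eta}(z_0)$ replaces $E$ and $V$ by $\R e$ and $V'$. The new Hessian of $\pi_R$ is close to $Q_e|_{V'}$, and a small cubic correction makes its nullity one.
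\end{proof}

\section{The geometry of the artifact and a normal form}

\begin{theorem}\label{nf}
Let $c_0$ be a fold point, and let $\tC$ be as in Theorem \ref{main}. The following are equivalent:
\begin{itemize}
\item[(a)] $c_0$ is nonnull;
\item[(b)] $\tC$ is a two-sided fold at $(\rho_0,\rho_0)$.
\end{itemize}
When they hold, the fold surface of $\tC$ is $\Delta\cap\tC$. If $\Sigma$ is nonradial at $\rho_0$, they are also equivalent to:
\begin{itemize}
\item[(c)] homogeneous canonical transformations on the left and right take the germ of $C$ at $c_0$ to that of one of the models $C_q$ in (\ref{model}).
\end{itemize}
\end{theorem}

\begin{remark}
In particular, every elliptic folded cross cap is equivalent to $C_q$ with $q=x_{n+1}^2$. A hyperbolic one is equivalent to $C_q$ with $q=-x_{n+1}^2$ exactly at its nonnull points. In both cases $\tC$ is conjugate to the cubic model (\ref{cubic}). Only an approximate form of this was available in \cite{FG,FGP}.
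\end{remark}

Besides the homogeneous Darboux theorem, we use two known results.

The first is due to Melrose and Taylor \cite{MT}; see also \cite[\S21.4]{H}. If a conic canonical relation is a two-sided fold at a point, and the canonical one-form does not vanish on its tangent space there, then homogeneous canonical transformations take it to the model (\ref{model}) with $k=0$.

The second is Malgrange's preparation theorem \cite[Ch.~IV]{GG}. Let $\pi$ be a smooth map germ with $\pi(0)=0$. If finitely many functions span the ring of germs modulo the ideal generated by the components of $\pi$, then they generate that ring as a module over $\pi^*C^\infty$.

\begin{proof}
\emph{Equivalence of (a) and (b).} The manifold $W$ in (\ref{W}) has coordinates $(z,\sigma)$, where $z=(w,\eta+\zeta)$, and $\iota(z,\sigma)=(z,-\sigma)$. Define $c:W\to C$ by $c(\xi,\eta,\zeta)=(\xi,\eta)$. It maps $\{\sigma=0\}$ diffeomorphically onto $\so$, and $\pi_L\circ c$ is even in $\sigma$. So at the base point $e=dc(\p_\sigma)$ lies in $\Ker d\pi_L$. It is nonzero, since $\p_\sigma\eta_n=\frac12$.

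By (\ref{Wmap}), the projections of $\tC$ are $f=\pi_R\circ c$ and $f\circ\iota$. Choose coordinates $(v,t)$ on $T^*Y$ with $\Sigma=\{t=0\}$. Then $(v\circ f,\sigma)$ are coordinates on $W$. Since $t\circ\pi_R$ vanishes to second order on $\so$,
\[
f(v,\sigma)=\big(v,\sigma^2h(v,\sigma)\big),
\]
with $2h=\Hess(t\circ\pi_R)(e,e)$ at the base point. This map is a fold exactly when $h\ne0$ there, and its fold surface is then $\{\sigma=0\}$.

Condition (a) is invariant under canonical transformations, so (c) implies (a) by \S4. We now assume (a) and nonradiality, and prove (c) in three steps.

\smallskip
\emph{Step 1: a two-sided fold inside $C$.} By (a), $e\notin T_{c_0}\so$. So $c$ is an embedding, and $D=c(W)$ is a conic submanifold of dimension $2n$. Whitney's theorem on even functions gives
\[
\pi_L\circ c=\Psi\big(z,\ \sigma^2/|\eta+\zeta|^2\big),
\]
with $\Psi$ smooth and homogeneous on a full neighborhood of the base point. Let $\omega_X,\omega_Y$ be the symplectic forms. The form $(\pi_L\circ c)^*\omega_X^n=f^*\omega_Y^n$ vanishes simply on $\{\sigma=0\}$, because $f$ is a fold. Hence $\Psi^*\omega_X^n\ne0$. So $\Psi$ is an embedding onto a conic symplectic submanifold $Z\subset T^*X$ of dimension $2n$, and $D\subset Z\times T^*Y$ is a two-sided fold. The canonical one-form does not vanish on $T_{c_0}D$, since $\Sigma$ is nonradial.

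By the homogeneous Darboux theorem \cite[Thm.~21.2.4]{H}, we may assume that $Z=\{x''=\xi''=0\}$. We apply the Melrose--Taylor theorem to $D$, extending the transformation of $Z$ by the identity in $(x'',\xi'')$. Then $D$ is the model (\ref{model}) with $k=0$.

\smallskip
\emph{Step 2: a generating function.} The space $\Pi=d\pi_L(T_{c_0}C)$ is coisotropic of codimension $k+1$, so $\omega_X$ has rank $2n-2$ on it. Thus $\Pi$ does not contain $TZ$. It does contain the hyperplane $d\pi_L(TD)$ of $TZ$. Its projection $\Pi''$ to the $(x'',\xi'')$-space therefore has dimension $k$. A vector in that space which is symplectically orthogonal to $\Pi''$ is orthogonal to $\Pi$, so it lies in $\Pi$, and hence in $\Pi''$. Thus $\Pi''$ is Lagrangian.

The Hamilton flow of $\xi_1|x''|^2+|\xi''|^2/\xi_1$ fixes $Z$ pointwise and rotates the $(x'',\xi'')$-space. Applying it for a suitable time, we make $\Pi''$ transversal to $\{x''=0\}$. Then $D=C\cap\{x''=0\}$, and $(x,y_n,\eta')$ are coordinates on $C$. So $C$ has a phase function $S(x,y_n,\theta')-y'\cdot\theta'$. On $\{x''=0\}$, $S$ is the generating function of $D$, and $\p_{x''}S=\xi''=0$. With $s=x_n-y_n$, Taylor's formula gives
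\[
S=x'\cdot\theta'+\theta_1\big(s^3+x''\cdot B(x,s,\theta')x''\big),
\]
where $B$ is a symmetric matrix, homogeneous of degree zero. Put $J=\p_sB(c_0)$ and $q(x'')=x''\cdot Jx''$. Since $\eta_n=\p_sS$, the Hessian of $\pi_R$ is a multiple of $3s^2+q(x'')$. Hence $J$ is invertible.

\smallskip
\emph{Step 3: deformation to the model.} We use the homotopy method of Moser and Mather. For $0\le\tau\le1$, define $S_\tau$ by replacing $B$ with $B_\tau=(1-\tau)B+\tau sJ$. Then $S_0$ generates $C$, $S_1$ generates $C_q$, and $\p_sB_\tau(c_0)=J$ for all $\tau$. We claim that there is a smooth family $a_\tau(x,\xi)$, homogeneous of degree one and vanishing to second order on $Z$, such that
\begin{equation}\label{HJ}
\p_\tau S_\tau=a_\tau(x,\p_xS_\tau).
\end{equation}
Here $\p_x$ is taken with $y_n$ and $\theta'$ fixed. By a partition of unity in $\tau$, it is enough to solve (\ref{HJ}) near each $\tau_0\in[0,1]$.

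Consider the map $(\tau,x,s,\theta')\mapsto(\tau,x,\xi)$, with $\xi=\p_xS_\tau$, and let $\mathcal A$ be the ring of pullbacks of germs which are homogeneous of degree zero. On $\{x''=0\}$ we have $\xi'=\theta'$ and $\xi_n=3\theta_1s^2$. Apply the preparation theorem to the induced map between the quotients by dilations. It shows that every germ of degree zero belongs to $\mathcal A+s\mathcal A$.

Now $\xi''/\xi_1=Mx''$ for a matrix $M$ which equals $2B_\tau$ on $\{x''=0\}$. Write
\[
M=M_0+sM_1,\qquad(\theta_1/\xi_1)\,\p_\tau B_\tau=P_0+sP_1,
\]
where $M_i$ and $P_i$ have entries in $\mathcal A$. At the base point $\p_s$ annihilates $\mathcal A$, so $M_1=2J$ there, and $M_1$ is invertible. Consequently $sx''=M_1^{-1}(\xi''/\xi_1-M_0x'')$, and
\[
\p_\tau S_\tau=\xi_1\,x''\cdot\Big(P_0x''+P_1M_1^{-1}\big(\xi''/\xi_1-M_0x''\big)\Big).
\]
The right side is the pullback of a function of $(\tau,x,\xi)$ with the required properties. This proves the claim.

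The time-dependent Hamilton flow of $-a_\tau$ is homogeneous and fixes $Z$ pointwise. It therefore exists for $0\le\tau\le1$ near the base point. By the Hamilton--Jacobi equation (\ref{HJ}), for each $(y_n,\theta')$ it carries $\{\xi=\p_xS_0\}$ to $\{\xi=\p_xS_\tau\}$. Differentiating (\ref{HJ}) in $\theta'$ and $y_n$ shows that $y'=\p_{\theta'}S_\tau$ and $\eta_n=-\p_{y_n}S_\tau$ are constant along the trajectories. The time-one map thus carries $C$ to $C_q$.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{nec}(i) holds for $k\ge2$ without perturbing $C$. The argument leaves open the points of corank at least two, and those of corank one and nullity at least three. It relies on the positivity estimate (\ref{fejer}), which cannot detect decay faster than $|\tau|^{-1}$. Beyond that range one must rule out cancellation in integrals such as (\ref{fiber}).
\end{remark}

\end{document}
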